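\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\uhp}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Models with a prescribed singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every model for the behavior of an entire function near infinity is realized, up to a quasiconformal map and with no extra tracts, by a function with bounded singular set, but not always by one with finite singular set. He asked what happens when the singular values are confined to a given closed set $E$, or to a set of small area, dimension or capacity. We show that all models can be realized with singular values in $E$ if and only if $E$ is not totally disconnected. When such an $E$ is compact, the singular set can be made equal to $E$. Thus a line segment or a pseudo-arc always suffices, while no Cantor set does, even one of positive area. The construction rests on an exact boundary interpolation theorem for Blaschke products whose critical values lie on a given arc, with bounds independent of the arc.
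\end{abstract}

\maketitle

%----------------------------------------------------------
\section{Introduction}

The singular set $S(f)$ of an entire function $f$ is the smallest closed set off which $f$ is a covering map. It is the closure of the set of critical values and finite asymptotic values. Transcendental entire functions with $S(f)$ bounded form the Eremenko-Lyubich class $\B$, introduced in \cite{EL}, and those with $S(f)$ finite form the Speiser class. Bishop showed that functions in the first class can behave almost arbitrarily near infinity \cite{B-EL}, and that functions in the second cannot \cite{B-S}. He ended \cite{B-S} by asking what lies between these extremes. What if the singular values must belong to a given closed set, or to a set of restricted area, dimension or capacity? He expected that a ``sparse'' singular set would force relations between nearby tracts. In this paper we determine exactly which closed sets impose no restriction, and we show that all the others force such a relation. We need some notation to state the results.

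A \emph{model} $(\Omega,F)$ consists of a non-empty open set $\Omega\subset\C$ and a function $F=e^\tau$ on it. The components $\Omega_j$ of $\Omega$, called \emph{tracts}, are unbounded and simply connected, and only finitely many of them meet any compact set. The restriction $\tau_j$ of $\tau$ to $\Omega_j$ is a conformal map onto the right half-plane, and $\tau(z_n)\to\infty$ implies $z_n\to\infty$. These are the normalized models of \cite{B-S}. If $f\in\B$ and $S(f)\subset\D$, then $f$ restricted to $\{|f|>1\}$ is a model. We write
$$
\Omega(\rho)=\{\re\tau>\rho\},\qquad
\Omega(\rho,\rho')=\{\rho<\re\tau<\rho'\},\qquad
W(\rho)=\C\setminus\overline{\Omega(\rho)},
$$
and add a subscript $j$ for the part of the first two sets lying in $\Omega_j$.

We say that an entire function $f$ \emph{realizes} the model if there are $\rho>0$ and a quasiconformal map $\varphi:\C\to\C$ such that
\begin{equation}\label{realize}
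f\circ\varphi=F \ \text{ on }\Omega(\rho),\qquad |f\circ\varphi|\le e^\rho\ \text{ off }\Omega(\rho).
\end{equation}
The second condition forbids extra tracts. If \eqref{realize} holds, then it holds for all larger $\rho$, and $S(f)\subset\{|w|\le e^\rho\}$. We call a closed set $E\subset\C$ \emph{universal} if every model is realized by some $f\in\B$ with $S(f)\subset E$. Disks are universal by \cite[Theorem 1.1]{B-EL}, and finite sets are not by \cite[Theorem 1.4]{B-S}. Our main result is:

\begin{thm}[Universal sets]\label{main}
A closed set $E\subset\C$ is universal if and only if it is not totally disconnected.
\end{thm}

So the dividing line is topological. A short segment is universal, although it has zero area, dimension one and small capacity. A pseudo-arc is universal, although it contains no arc. A closed set of zero length is never universal. This covers countable sets, sets of zero capacity and sets of Hausdorff dimension less than one. A Cantor set is never universal, however large its area.

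One half of Theorem \ref{main} follows from a more precise statement.

\begin{thm}[All models occur with singular set $E$]\label{exist}
Let $(\Omega,F)$ be a model, let $\rho>0$, and let $E\subset D(0,e^\rho)$ be a compact set that is not totally disconnected. Then \eqref{realize} holds for some $f\in\B$ and some quasiconformal $\varphi$ such that
\begin{enumerate}
\item $S(f)=E$,
\item the maximal dilatation of $\varphi$ is bounded in terms of $\rho$ and $E$ only,
\item $\varphi$ is conformal off the closure of $\Omega(\rho/2,\rho)$.
\end{enumerate}
\end{thm}

Apart from the labeling of the band in (3), this is Bishop's theorem for the class $\B$ with the conclusion $S(f)\subset D(0,e^\rho)$ replaced by $S(f)=E$. We use neither that theorem nor quasiconformal folding, so we also obtain a new proof of it.

The other half of Theorem \ref{main} comes from a relation of the kind Bishop predicted. Suppose $f\in\B$ and $S(f)\subset\D$, and let $W=\{|f|<1\}$. The points of $f^{-1}(1)$ cut $\partial W$ into pieces, which we call \emph{partition arcs}. Let $\omega(z,\cdot)$ denote harmonic measure in $W$.

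\begin{thm}[Nearby tracts are comparable]\label{restrict}
Suppose $f\in\B$ and $S(f)\subset\D$ is totally disconnected. For every $\delta>0$ there is an $\eta>0$ with the following property. If $z\in W$ and $\omega(z,J)\ge\delta$ for some partition arc $J$, then every arc $A\subset\partial W$ with $\omega(z,A)\ge\delta$ meets a partition arc $J'$ with $\omega(z,J')\ge\eta$.
\end{thm}

In other words, a coarsely partitioned piece of boundary cannot face an arbitrarily finely partitioned one. This fails for a very simple model.

\begin{thm}\label{example}
Consider the model with the two tracts
$$
\Omega_1=\{\im z>1\},\qquad \Omega_2=\{\re z>0,\ \im z<0\},
$$
and with $\tau_1(z)=-iz-1$ and $\tau_2(z)=iz^2$. If $f$ realizes this model, then $S(f)$ contains a continuum with more than one point.
\end{thm}

These results have a dynamical meaning. Following Rempe \cite{Rempe}, call $f,g\in\B$ \emph{quasiconformally equivalent near infinity} if there are quasiconformal maps $\varphi,\psi$ of the plane with $\psi\circ f=g\circ\varphi$ wherever $|f|$ or $|g\circ\varphi|$ is large. By \cite[Theorem 1.1]{Rempe}, there are then $R>0$ and a quasiconformal map of the plane that conjugates $f$ to $g$ on
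$$J_R(f)=\{z:|f^n(z)|\ge R\text{ for all }n\ge1\}.$$

\begin{cor}\label{dynamics}
\mbox{}
\begin{enumerate}
\item Let $E$ be compact and not totally disconnected. Every $f\in\B$ is quasiconformally equivalent near infinity to some $g\in\B$ with $S(g)=E$. Hence $f$ is quasiconformally conjugate to $g$ on $J_R(f)$ for large $R$.
\item There is an $f_0\in\B$ of finite order such that no $g\in\B$ quasiconformally equivalent to $f_0$ near infinity has a totally disconnected singular set.
\end{enumerate}
\end{cor}

For example, all the dynamics near infinity that occurs in $\B$ already occurs, up to quasiconformal conjugacy, for functions whose singular values are real.

We now describe the proof of Theorem \ref{exist} and its relation to earlier work. The outer scheme is the one from \cite{B-EL}; see also Rippon's review \cite{Rippon}. One maps $W(\rho)$ conformally to a half-plane, applies a Blaschke product, and glues the result to $F$ across a band. In \cite{B-EL} the Blaschke product is specified by its zeros, and its critical values are known only to lie in a disk. We specify it by its critical values instead, by gluing copies of a slit disk along a tree. This leaves the opposite difficulty of controlling its boundary values. For an irregular slit, the gluing can distort the conformal structure by an arbitrarily large amount.

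We do not try to estimate this distortion. A critical value that can slide along an arc supplies one real parameter, and we use these parameters to match boundary points \emph{exactly}, by means of the Poincar\'e--Miranda theorem. Estimates are needed only on the faces of a parameter cube. There they follow from a parity argument that involves just the two endpoints of the arc. The bounds are therefore absolute, and we can let the arc converge to any continuum.

The construction of polynomials and entire functions from trees is central to \cite{B-trees,B-fold}, where the vertices lie over two values. The coding of trees by contour functions is standard; see \cite{LeGall}. A topological existence proof for Blaschke products, with prescribed critical \emph{points}, goes back to Heins \cite{Heins}. Every closed set is known to be the singular set of some entire function, if the tracts are not prescribed; see \cite{Boc} and its references. The first step in our proof of Theorem \ref{restrict} adapts the path lifting argument of \cite[Theorem 10.1]{B-S}.

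Throughout, $\uhp$ is the upper half-plane, $\D$ is the unit disk and $|I|$ is the length of an interval $I$. A continuum is \emph{non-degenerate} if it has more than one point. A closed subset of the plane contains such a continuum if and only if it is not totally disconnected.

%----------------------------------------------------------
\section{Modulus, distortion and other tools}\label{tools}

We collect some standard facts here. The modulus of a path family $\Gamma$ is $M(\Gamma)=\inf\iint\mu^2\,dx\,dy$, where the infimum is over Borel functions $\mu\ge0$ with $\int_\gamma\mu\,ds\ge1$ for all $\gamma\in\Gamma$. By the measurable Riemann mapping theorem \cite{Ahlfors}, a quasiregular map $g:\C\to\C$ can be written as $f\circ\varphi$, with $f$ entire and $\varphi$ quasiconformal. The maps $g$ and $\varphi$ have the same dilatation, and $g$ and $f$ have the same critical and asymptotic values. We also use the following.

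\smallskip
\noindent{\bf Koebe's theorems} \cite{GM}{\bf:} if $\beta$ is univalent on $\{|\im t|<\kappa\}$, then for real $t$ we have $|\beta''(t)/\beta'(t)|\le4/\kappa$, and the image of $D(t,\kappa)$ contains $D(\beta(t),\kappa|\beta'(t)|/4)$.

\smallskip
\noindent{\bf Lemniscates} \cite[Chapter 5]{Ransford}{\bf:} if $P$ is a monic polynomial of degree $d$, then $\{|P-a|\le\delta\}$ has capacity $\delta^{1/d}$. Hence each of its components has diameter at most $4\delta^{1/d}$.

\smallskip
\noindent{\bf Rad\'o's theorem} \cite[Theorem 2.11]{Pom}{\bf:} suppose that parametrized Jordan curves converge uniformly to a parametrized Jordan curve, and that all these curves surround $0$. Then the Riemann maps from $\D$ to their interiors, normalized at $0$, converge uniformly on $\overline\D$.

\smallskip
\noindent{\bf The Poincar\'e--Miranda theorem} \cite{Kulpa}{\bf:} a continuous map $[-a,a]^m\to\R^m$ has a zero if, for each $j$, its $j$th coordinate is positive on the face $\{s_j=a\}$ and negative on the face $\{s_j=-a\}$.

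\smallskip
Given a model and $\rho>0$, the curves $\partial\Omega_j(\rho)$ are disjoint, analytic and locally finite, and they tend to $\infty$ in both directions. The set $W(\rho)$ is a simply connected domain (see \cite[Section 5]{B-S}). Let $\Psi:W(\rho)\to\uhp$ be a conformal map for which $\infty$ does not correspond to a finite boundary point, and put
\begin{equation}\label{beta}
\beta_j(y)=\Psi\bigl(\tau_j^{-1}(\rho+iy)\bigr).
\end{equation}
These functions are increasing, and they map $\R$ onto disjoint open intervals. The same formula defines a conformal map of $\{0<\im y<\rho\}$ onto $\Psi(\Omega_j(0,\rho))$. By reflection, $\beta_j$ is univalent on $\{|\im y|<\rho\}$.

%----------------------------------------------------------
\section{Building polynomials from contour functions}\label{contour}

Let $\Delta=D(0,3)$ and $p(t)=\dist(t,2\Z)$. Let $L$ be the lens $D(-1,2)\cap D(1,2)$, and note that $L\subset D(0,\sqrt3)$. A \emph{lens arc} is a polygonal Jordan arc from $1$ to $-1$ that lies in $L$ apart from its endpoints. In this section and the next we fix a lens arc $\Lambda$ and a homeomorphism $\lambda:[0,1]\to\Lambda$ with $\lambda(0)=1$.

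The arc $\Lambda$ and the rays $\pm[1,\infty)$ divide the plane into an upper and a lower side. By the Schoenflies theorem there is a continuous map $G:\R\times[0,\infty)\to\C$, of period $2$ in the first variable, that sends $[0,1]\times[0,\infty)$ and $[-1,0]\times[0,\infty)$ homeomorphically onto the closed upper and lower sides, and satisfies
\begin{equation}\label{G}
\begin{aligned}
&G(t,0)=\lambda(p(t)),\\
&G(\{k\}\times[0,\infty))=(-1)^k[1,\infty)\quad\text{for }k\in\Z,\\
&G(t,y)=3ye^{i\pi t}\quad\text{for }y\ge1.
\end{aligned}
\end{equation}
Topologically, $G$ is the map $\cos\pi(t-iy)$. We need no regularity from it.

Let $d$ be a positive integer. A \emph{contour function} is a continuous, piecewise linear function $h:[-d,d]\to\R$ such that
\begin{enumerate}
\item each linear piece is constant or has the form $\pm t+2k$ with $k\in\Z$,
\item the first and last pieces are not constant, and $h(-d)=h(d)=\min h$.
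\end{enumerate}
On the non-constant pieces we have $p\circ h=p$. Hence
$$\hat h=h+|p-p\circ h|$$
agrees with $h$ on those pieces, and replaces each constant piece by a zigzag lying above it. All the slopes of $\hat h$ are $\pm1$. For $t\le t'$ we declare $t$ and $t'$ equivalent, and write $t\sim t'$, if
$$\hat h(t)=\hat h(t')=\min_{[t,t']}\hat h .$$

\begin{lemma}\label{consistent}
If $t\sim t'$, then $p(t)=p(t')$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed set where $\hat h=h$, that is, where $p=p\circ h$. If $t,t'\in Z$, then $p(t)=p(\hat h(t))=p(\hat h(t'))=p(t')$. Otherwise one of the two points lies in a complementary interval $I$ of $Z$. On $I$ the function $h$ equals a constant $c$ and $\hat h>c$, while $\hat h=c$ at the endpoints of $I$. So the other point also lies in $I$. Since $p-p(c)$ has constant sign on $I$, the equation $\hat h(t)=\hat h(t')$ gives $p(t)=p(t')$.
\end{proof}

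Form a space $\mathcal X$ from $[-d,d]\times[0,\infty)$ by identifying $(-d,y)$ with $(d,y)$ for all $y$, and $(t,0)$ with $(t',0)$ whenever $t\sim t'$.

\begin{lemma}\label{poly}
There are a monic polynomial $P$ of degree $d$, with all critical values in $\Lambda$, and a map $\Phi:[-d,d]\times[0,\infty)\to\C$ that induces a homeomorphism $\mathcal X\to\C$, such that $P\circ\Phi=G$ and $\Phi(-d,0)=0$.
\end{lemma}

\begin{proof}
Call a number \emph{special} if it is the value of $\hat h$ at an integer or at a turning point. Cut $[-d,d]$ at all points where $\hat h$ is special. We get finitely many intervals, on each of which $\hat h$ and $p$ are linear. The relation $\sim$ glues these intervals in pairs, by reflections, and the pairs do not cross. This is the usual coding of a plane tree by its contour. Thus $\mathcal X$ is a topological plane, in which $[-d,d]\times\{0\}$ becomes a finite tree.

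By Lemma \ref{consistent} and \eqref{G}, the map $G$ descends to a proper map $\mathcal X\to\C$. Off the tree it is a covering of $\C\setminus\Lambda$ of degree $d$. The reflection that glues two paired intervals preserves $p$, so $p$ increases on one of them and decreases on the other. Hence $G$ maps the two sides of the resulting edge to opposite sides of $\Lambda$. It is therefore a local homeomorphism except at the finitely many vertices, and so it is a branched covering.

Pull back the complex structure of $\C$ to $\mathcal X$. The end of $\mathcal X$ is a finite cover of a punctured disk, so $\mathcal X$ is conformally the plane and the covering is a polynomial. An affine change of coordinate gives the normalizations.
\end{proof}

The set $P^{-1}(\Delta)=\Phi([-d,d]\times[0,1))$ is a Jordan domain, and $t\mapsto\Phi(t,1)$ traces its boundary in the positive direction. Map this domain conformally to $\uhp$, sending $\Phi(\pm d,1)$ to $\infty$. Then $P$ becomes a proper holomorphic map $\theta_h:\uhp\to\Delta$ of degree $d$, that is, three times a finite Blaschke product. The boundary curve becomes an increasing homeomorphism $b_h:(-d,d)\to\R$, and
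\begin{equation}\label{boundary}
\theta_h(b_h(t))=3e^{i\pi t}.
\end{equation}
The function $b_h$ is determined by $h$ up to composition with an increasing affine map. So the ratio of the lengths of the $b_h$-images of two compact intervals in $(-d,d)$ depends only on $h$.

\begin{lemma}\label{continuous}
These ratios are continuous functions of $h$ in the uniform norm.
\end{lemma}

\begin{proof}
Suppose $h_k\to h$ uniformly, all these being contour functions on $[-d,d]$. Let $P_k,\Phi_k$ and $P,\Phi$ be given by Lemma \ref{poly}. It suffices to prove convergence of the ratios along a subsequence.

The set $P_k^{-1}(\overline\Delta)$ is connected and contains $0$, so the lemniscate estimate bounds the roots of $P_k$. We may thus assume that $P_k\to P_\infty$, a monic polynomial of degree $d$. Since $P_k\circ\Phi_k=G$, the same estimate shows that the $\Phi_k$ are equicontinuous on compact sets. So we may also assume that $\Phi_k\to\Phi_\infty$ uniformly on compact sets, and then $P_\infty\circ\Phi_\infty=G$.

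We claim that $\Phi_\infty$ respects the identifications made for $h$. This is clear for $(\pm d,y)$. Suppose $t<t'$, $t\sim t'$, and $c=\hat h(t)$ is not special. Then $\hat h>c$ on $(t,t')$, and $\hat h<c$ just outside $[t,t']$. Since $\hat h_k\to\hat h$ uniformly, the component of $\{\hat h_k>c\}$ that contains the midpoint of $(t,t')$ has endpoints $t_k\to t$ and $t_k'\to t'$. These endpoints are identified by $\Phi_k$, so $\Phi_\infty(t,0)=\Phi_\infty(t',0)$. All other identifications follow from these by continuity and transitivity.

Therefore $\Phi_\infty=A\circ\Phi$ for a continuous map $A:\C\to\C$ with $P_\infty\circ A=P$. This equation makes $A$ holomorphic off a finite set, and hence entire. Comparing degrees shows that $A$ is affine. The Jordan curves $\Phi_k(\cdot,1)$ converge uniformly to $A\circ\Phi(\cdot,1)$, and Rad\'o's theorem completes the proof.
\end{proof}

%----------------------------------------------------------
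\section{A cube of contour functions}\label{cube}

We next build a family of contour functions with $n$ valleys whose heights are free parameters. The positions of the valleys, and the degree, must stay fixed while the heights vary over a large range. We arrange this by letting a constant piece of length $2$ travel up each side of a valley.

Fix $n\ge2$ and put $d=120n+2$. Write $\sigma\in\R$ as $2m+2u$, with $m\in\Z$ and $0\le u<1$, and define
$$
v_\sigma(x)=2m+\med\bigl(x,\ (2d+2)u,\ x+2\bigr),\qquad 0\le x\le2d,
$$
where $\med$ denotes the middle one of three numbers. For $u=0$ this is $2m+x$, and as $u\to1$ it tends uniformly to $2m+2+x$. So $v_\sigma$ depends continuously on $\sigma$. Also
\begin{equation}\label{v}
|v_\sigma(x)-x-\sigma|\le2 .
\end{equation}

For $1\le j\le n$ let $J_j=[60(j-1),60j]$. Its midpoint $T_j=60j-30$ is an even integer. Given $s\in[-30,30]^{n-1}$, define heights by $\sigma_1=0$ and $\sigma_{j+1}=\sigma_j+s_j$, and set
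$$
h_s(t)=\min\Bigl\{\,90n-|t|,\ v_{\sigma_1}(|t-T_1|),\ \dots,\ v_{\sigma_n}(|t-T_n|)\Bigr\},\qquad |t|\le d .
$$
Every linear piece is constant or of the form $\pm t+2k$. Since $|\sigma_j|\le30(n-1)$, the first term is the smallest one near $t=\pm d$, and $h_s(\pm d)=-30n-2$ is the minimum of $h_s$. Thus $h_s$ is a contour function, and it depends continuously on $s$. We claim that
\begin{equation}\label{heights}
h_s(T_j)\le\sigma_j+2,\qquad h_s\ge\sigma_j-2\ \text{ on }J_j .
\end{equation}
The first inequality is immediate from \eqref{v}. For the second, let $t\in J_j$. Then $90n-|t|\ge30n\ge\sigma_j$, and $|t-T_i|\ge30|i-j|\ge\sigma_j-\sigma_i$ for every $i$. Now apply \eqref{v} again.

Write $\theta=\theta_{h_s}$, $b=b_{h_s}$ and $I_j(s)=b(J_j)$. The next lemma is the key estimate. Its constants do not depend on $n$ or on $\Lambda$.

\begin{lemma}\label{faces}
If $s_j=30$, then $|I_j(s)|>4|I_{j+1}(s)|$. If $s_j=-30$, then $|I_{j+1}(s)|>4|I_j(s)|$.
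\end{lemma}

\begin{proof}
Suppose $s_j=30$; the other case is the same with left and right exchanged. Let $\Gamma$ be the family of paths in $\uhp$ that join $I_j(s)$ to the half-line $[b(60(j+1)),\infty)$, which lies to the right of $I_{j+1}(s)$. We will show that $M(\Gamma)\ge8$.

The interval $(\sigma_j+2,\sigma_{j+1}-2)$ has length $26$, so it contains $25$ consecutive integers $c$. For each of them $h_s>c$ on $J_{j+1}$, by \eqref{heights}. Let $(k_c,k_c')$ be the component of $\{h_s>c\}$ that contains $J_{j+1}$. Since $h_s(T_j)<c$ and $h_s(d)<c$, we have
$$T_j<k_c<60j,\qquad 60(j+1)<k_c'<d .$$
Both $k_c$ and $k_c'$ belong to non-constant pieces of $h_s$, so they are integers with the same parity as $c$. Moreover, $\hat h_s=c$ at these points and $\hat h_s\ge h_s>c$ between them, so $k_c\sim k_c'$. The two segments $\{k_c,k_c'\}\times[0,1]$ therefore join to form a crosscut $\gamma_c$ of $\uhp$ from $b(k_c)$ to $b(k_c')$. By \eqref{G}, $\theta$ maps $\gamma_c$ into $(-1)^c[1,3]$. These crosscuts are nested, with $k_c<k_{c+1}<k_{c+1}'<k_c'$.

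For $-1<u<1$ let $\ell_u$ be the vertical chord $\overline\Delta\cap\{\re w=u\}$. For all but finitely many $u$ it contains no critical value. Then $\theta^{-1}(\ell_u)\cap\overline\uhp$ consists of $d$ disjoint crosscuts, which we call the lifts of $\ell_u$. The lifts miss every $\gamma_c$, because $\ell_u$ misses $\pm[1,3]$.

Consider one of the $24$ pairs $c,c+1$. The integer $k_{c+1}-k_c$ is odd. By \eqref{boundary}, the interval $b([k_c,k_{c+1}])$ therefore contains an odd number of endpoints of lifts. So some lift has exactly one endpoint in this interval. That lift is trapped between $\gamma_c$ and $\gamma_{c+1}$, so its other endpoint lies in $b([k_{c+1}',k_c'])$, and it belongs to $\Gamma$. Different pairs give different lifts. Hence at least $24$ lifts of $\ell_u$ belong to $\Gamma$.

Let $\mu$ be admissible for $\Gamma$, and let $\gamma$ be one of these lifts. Since $\ell_u$ has length at most $6$, the Cauchy--Schwarz inequality gives
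$$
1\le\Bigl(\int_\gamma\mu\,|dz|\Bigr)^2\le6\int_\gamma\frac{\mu^2}{|\theta'|}\,|dz| .
$$
Sum over the $24$ lifts and integrate over $u\in(-1,1)$. Since $|\nabla\re\theta|=|\theta'|$, the coarea formula yields $48\le6\iint\mu^2\,dx\,dy$. Thus $M(\Gamma)\ge8$.

Now suppose that $|I_j(s)|\le4|I_{j+1}(s)|$. After an affine map, $I_{j+1}(s)=[0,1]$ and $I_j(s)\subset[-4,0]$. The indicator function of $[-5,1]\times[0,1]$ is then admissible for $\Gamma$. This gives $M(\Gamma)\le6$, a contradiction.
\end{proof}

%----------------------------------------------------------
\section{Interpolation with critical values in a continuum}\label{interpolation}

\begin{lemma}\label{finite}
Let $\Lambda$ be a lens arc and let $n\ge2$. Let $x_0<x_1<\dots<x_n$, and suppose that adjacent intervals $[x_{j-1},x_j]$ have length ratio at most $4$. Then there are a proper holomorphic map $\theta:\uhp\to\Delta$ of degree $d=120n+2$, with all critical values in $\Lambda$, and an increasing homeomorphism $b:(-d,d)\to\R$, such that
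$$\theta(b(t))=3e^{i\pi t}\qquad\text{and}\qquad b(60j)=x_j\quad(0\le j\le n).$$
\end{lemma}

\begin{proof}
Consider the map $[-30,30]^{n-1}\to\R^{n-1}$ whose $j$th coordinate is
$$
\log\frac{|I_j(s)|}{|I_{j+1}(s)|}-\log\frac{x_j-x_{j-1}}{x_{j+1}-x_j}.
$$
It is continuous by Lemma \ref{continuous}. By Lemma \ref{faces}, its $j$th coordinate is positive where $s_j=30$ and negative where $s_j=-30$. So it vanishes at some $s$, by the Poincar\'e--Miranda theorem. For this $s$, an increasing affine map takes the points $b_{h_s}(60j)$ to the points $x_j$.
\end{proof}

Let $\kappa=\frac1\pi\log\frac32$, let $\Sigma=\{|\im t|<\kappa\}$, and let $\Sigma^+=\Sigma\cap\uhp$. The function $\theta$ of Lemma \ref{finite} extends by reflection to a rational function with no critical values in the annulus $\{2<|w|<9/2\}$. The map $3e^{i\pi t}$ is a covering from $\Sigma$ to this annulus. Lifting it, we extend $b$ to a meromorphic function on $\Sigma$ of period $2d$, with $\theta(b(t))=3e^{i\pi t}$. The extension is holomorphic and univalent on $\Sigma\cap\{|\re t|<d\}$. Since $\theta$ has degree $d$,
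\begin{equation}\label{collar}
b(\Sigma^+)=\{z\in\uhp:|\theta(z)|>2\}.
\end{equation}

We can now pass to infinite partitions and to arbitrary continua. Call a continuum $X$ \emph{normalized} if $\pm1\in X$ and $\diam X=2$. Such an $X$ lies in $\overline L$. Every non-degenerate continuum is an affine image of a normalized one.

\begin{thm}\label{infinite}
Let $X$ be a normalized continuum, and let $\{O_j\}$ be a non-empty family of disjoint open intervals in $\R$. Suppose each $O_j$ is partitioned by an increasing sequence $(x_{j,k})_{k\in\Z}$ that tends to the two ends of $O_j$, and that adjacent partition intervals have length ratio at most $2$. Then there are a holomorphic map $\theta:\uhp\to\Delta$ and univalent functions $b_j$ on $\Sigma$ such that
\begin{enumerate}
\item $b_j(\R)=O_j$, $b_j(\Sigma^+)\subset\uhp$ and $b_j(60k)=x_{j,k}$,
\item $\theta(b_j(t))=3e^{i\pi t}$ for $t\in\Sigma^+$,
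\item $\{|\theta|>2\}$ is the disjoint union of the sets $b_j(\Sigma^+)$,
\item $\theta$ is a covering map over $\Delta\setminus X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eps>0$ be small. The continuum $(1-\eps)X$ lies in $L$. Join its points $\pm(1-\eps)$ by a polygonal path in a thin neighborhood of it, add the segments to $\pm1$, and erase loops. This gives a lens arc $\Lambda_\eps$ within distance $3\eps$ of $X$.

Next we make a finite partition. Keep those partition intervals that have length at least $\eps$ and meet $[-1/\eps,1/\eps]$. There are finitely many of them. Suppose a kept interval has an endpoint in $[-1/\eps,1/\eps]$ that it does not share with another kept interval. Its neighbor on that side was discarded for being shorter than $\eps$. So the kept interval is shorter than $2\eps$, and the gap next to it has length at least $\eps/2$. Cut each bounded gap between kept intervals into equal pieces with length in $[\eps/2,\eps]$. If necessary, add pieces of length $\eps$ at the two ends until $[-1/\eps,1/\eps]$ is covered. We call the new pieces \emph{fillers}. In the resulting partition, adjacent intervals have length ratio at most $4$. Apply Lemma \ref{finite} with the arc $\Lambda_\eps$ to get $\theta_\eps$ and $b_\eps$.

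Every partition interval is kept once $\eps$ is small enough. Let $b_{j,\eps}(t)=b_\eps(t+60m)$, where $m$ is chosen so that $b_{j,\eps}(0)=x_{j,0}$. For each $k$ we have $b_{j,\eps}(60k)=x_{j,k}$ for all small $\eps$. These functions are univalent on rectangles that exhaust $\Sigma$, and they have fixed values at $0$ and $60$. So they form a normal family, and all limits are univalent. The $\theta_\eps$ are uniformly bounded. Choose a sequence $\eps\to0$ along which $\theta_\eps\to\theta$ and $b_{j,\eps}\to b_j$ for every $j$, locally uniformly. Then (1) and (2) hold. In particular $\theta$ is not constant, so it maps into $\Delta$.

To prove (4), let $D$ be a disk with closure in $\Delta\setminus X$, and suppose $\theta(z)\in D$. For small $\eps$ the disk $D$ misses $\Lambda_\eps$ and contains $\theta_\eps(z)$. So there is a branch $D\to\uhp$ of $\theta_\eps^{-1}$ that sends $\theta_\eps(z)$ to $z$. A subsequence of these branches converges to a branch of $\theta^{-1}$ on $D$ that sends $\theta(z)$ to $z$. Hence $D$ is evenly covered.

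To prove (3), suppose $|\theta(z)|>2$. By \eqref{collar}, for small $\eps$ we have $z=b_\eps(t_\eps)$, where $\im t_\eps$ converges to a number in $(0,\kappa)$. Let $Y_\eps=[\re t_\eps-1,\re t_\eps+1]$. By the maximum principle,
$$
\omega\bigl(z,b_\eps(Y_\eps),\uhp\bigr)\ge\omega(t_\eps,Y_\eps,\Sigma^+)\ge c>0,
$$
with $c$ independent of $\eps$. The finite partition cuts $\R\cup\{\infty\}$ into kept intervals, fillers and one arc through $\infty$. The set $b_\eps(Y_\eps)$ meets at most two of these pieces, so one that it meets has harmonic measure at least $c/2$ at $z$. For small $\eps$ this piece is not a filler or the arc through $\infty$. Only finitely many of the original partition intervals have harmonic measure at least $c/2$ at $z$. So along a subsequence the piece is one fixed interval in some $O_j$. Then $z=b_{j,\eps}(t_\eps')$, with $t_\eps'$ in a compact subset of $\Sigma^+$. In the limit, $z\in b_j(\Sigma^+)$.

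Finally, suppose $b_i(t)=b_j(t')$ with $t,t'\in\Sigma^+$. Then $t'-t\in2\Z$ by (2), and $b_i=b_j(\cdot+t'-t)$ by uniqueness of lifts. Hence $O_i=O_j$ and $i=j$.
\end{proof}

%----------------------------------------------------------
\section{Proof of Theorem \ref{exist}: part 1, gluing}\label{gluing}

The function $\theta$ of Theorem \ref{infinite} winds exactly $30$ times around $\partial\Delta$ on each partition interval. We choose the partition so that the model does the same. The two can then be glued together without folding.

\begin{lemma}\label{glue}
Let $(\Omega,e^\tau)$ be a model, let $X$ be a normalized continuum, and let $\rho_*\ge2000$. There is a quasiregular map $g:\C\to\C$, with dilatation bounded by an absolute constant, such that
\begin{enumerate}
\item $g$ is holomorphic and $|g|<3$ on $W(\rho_*)$,
\item $|g|=3\exp(\re\tau-\rho_*)$ on $\overline{\Omega(\rho_*)}$,
\item $g=3\exp(\tau-\rho_*)$ on $\Omega(\rho_*+1)$,
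\item $g$ is a covering map over $\C\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Psi:W(\rho_*)\to\uhp$ and $\beta_j$ as in \eqref{beta}. Put $O_j=\beta_j(\R)$ and $x_{j,k}=\beta_j(60\pi k)$. By Koebe's theorem, $|\beta_j''/\beta_j'|\le4/\rho_*$ on $\R$. So adjacent partition intervals have length ratio at most $\exp(240\pi/\rho_*)<2$. Let $\theta$ and $b_j$ be given by Theorem \ref{infinite}, and define $g=\theta\circ\Psi$ on $W(\rho_*)$. This function extends continuously to $\partial\Omega_j(\rho_*)$, with
$$
g\bigl(\tau_j^{-1}(\rho_*+iy)\bigr)=3e^{iu_j(y)},\qquad u_j=\pi\,b_j^{-1}\circ\beta_j .
$$

The increasing function $u_j$ fixes every point of $60\pi\Z$, so $|u_j(y)-y|\le60\pi$. By Koebe's theorem again, $\beta_j'$ on $[60\pi k,60\pi(k+1)]$ and $b_j'$ on $[60k,60(k+1)]$ are both comparable to $x_{j,k+1}-x_{j,k}$, with absolute constants. Hence $u_j'$ lies between two positive absolute constants. For $x\ge\rho_*$ define
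$$
\chi_j(x+iy)=x+i\bigl((1-\nu)u_j(y)+\nu y\bigr),\qquad \nu=\min(1,x-\rho_*).
$$
The derivative of $\chi_j$ is bounded and its Jacobian is bounded below, with absolute constants. So $\chi_j$ is a uniformly quasiconformal self-map of the half-plane, and it is the identity for $x\ge\rho_*+1$. Set
$$g=3\exp(\chi_j\circ\tau_j-\rho_*)\qquad\text{on }\overline{\Omega_j(\rho_*)}.$$
The two definitions of $g$ agree on the analytic curves $\partial\Omega_j(\rho_*)$, and these curves are locally finite. So $g$ is quasiregular on $\C$, and (1)--(3) hold.

The map $g$ is a covering over $\Delta\setminus X$, because $\theta$ is. By part (3) of Theorem \ref{infinite}, $\{|g|>2\}$ is the disjoint union of the open sets
$$\Psi^{-1}(b_j(\Sigma^+))\cup\overline{\Omega_j(\rho_*)}.$$
A branch of $\log g$ maps each of these homeomorphically onto $\{\re\zeta>\log2\}$. So $g$ is also a covering over $\{|w|>2\}$, and (4) follows.
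\end{proof}

%----------------------------------------------------------
\section{Proof of Theorem \ref{exist}: part 2, final details}\label{final}

Lemma \ref{glue} confines the singular values to a continuum. It remains to make every point of $E$ singular, and to move the dilatation into the required band. For the first task we compose with a polynomial of degree five. This creates infinitely many simple critical points whose values can be moved independently. All the auxiliary objects below depend only on $E$ and $\rho$.

\smallskip
\noindent{\bf The polynomial.} Choose $r'<r<e^\rho$ with $E\subset D(0,r')$, and choose distinct points $a_1,a_2\in E$. Let $Q$ be an affine image of the Chebyshev polynomial of degree five, with critical values $a_1,a_2$. It has two simple critical points over each of these values. Put $\xi(w)=\re\frac{w-a_1}{a_2-a_1}$ and
\begin{align*}
V_1&=D(0,r')\cap\{\xi<2/3\}, & E_1&=E\cap\{\xi\le1/2\},\\
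V_2&=D(0,r')\cap\{\xi>1/3\}, & E_2&=E\cap\{\xi\ge1/2\}.
\end{align*}
For $l=1,2$, the set $E_l$ is a compact subset of the convex domain $V_l$, and $a_l$ is the only critical value in $\overline{V_l}$. Let $U_l$ be a component of $Q^{-1}(V_l)$ that contains a critical point. It is a Jordan domain, and $Q$ has degree two on its closure.

Take a non-degenerate continuum in $E$, and a point $e\ne a_1,a_2$ on it. At most four of the five preimages of $e$ lie in $\overline{U_1}\cup\overline{U_2}$; let $\zeta$ be one that does not. The continuum contains arbitrarily small non-degenerate continua through $e$, and $Q$ is univalent near $\zeta$. So there are arbitrarily small non-degenerate continua $X\ni\zeta$ with $Q(X)\subset E$. Choose a small one, and make an affine change of the variable of $Q$ so that $X$ is normalized. We then have
$$
Q(X)\subset E,\qquad \overline\Delta\subset Y\setminus(\overline{U_1}\cup\overline{U_2}),\qquad\text{where } Y=Q^{-1}(D(0,r)).
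$$

The set $Y$ is a Jordan domain with analytic boundary. Outside it $Q=q^5$, with $q$ conformal. Choose $R\ge9$ with $\overline Y\subset D(0,R)$. Let $\chi$ be a quasiconformal map of $\overline{D(0,R)}\setminus Y$ onto $\{r^{1/5}\le|w|\le e^{\rho/5}\}$ that equals $q$ on $\partial Y$ and equals $e^{\rho/5}w/R$ on $|w|=R$. Define
$$
A(w)=\begin{cases}Q(w),& w\in Y,\\ \chi(w)^5,& w\in \overline{D(0,R)}\setminus Y,\\ e^\rho(w/R)^5,&|w|\ge R.\end{cases}
$$
This is a quasiregular map of degree five with critical values $a_1,a_2$.

Let $\rho_*=\max(2000,\rho)$. Apply Lemma \ref{glue} to $X$ and the model $(\Omega,e^{\tau/5})$, and let $g_1=A\circ g$. The critical and asymptotic values of $g_1$ lie in $Q(X)\cup\{a_1,a_2\}\subset E$. Put $\rho_1=5\rho_*+5\log(R/3)$. Then $|g|>R$ exactly on $\Omega(\rho_1)$, and $\rho_1>5(\rho_*+1)$. Consequently,
\begin{equation}\label{g1}
g_1=e^{\tau+\rho-\rho_1}\ \text{ on }\Omega(\rho_1),\qquad |g_1|\le e^\rho\ \text{ off }\Omega(\rho_1),
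\end{equation}
and $g_1$ is holomorphic off the closure of $\Omega(5\rho_*,\rho_1)$.

\smallskip
\noindent{\bf Moving critical values.} There is a compact set $V_l'\subset V_l$ with the following property. For every $e\in E_l$ some quasiconformal map of the plane sends $a_l$ to $e$, is the identity off $V_l'$, and has dilatation bounded independently of $e$. Let $(e_k)$ be a dense sequence in $E$. Choose $l(k)$ with $e_k\in E_{l(k)}$, and let $\psi_k$ be such a map for $e_k$.

Since $\overline{U_l}\subset\{3<|w|<R\}$, the set $g^{-1}(U_l)$ has infinitely many components. They lie in $\Omega(5\rho_*,\rho_1)$ and tend to infinity, and $g$ maps the closure of each one homeomorphically onto $\overline{U_l}$. Choose components $N_k$ of $g^{-1}(U_{l(k)})$ that have disjoint closures and tend to infinity. Set $g_2=\psi_k\circ g_1$ on $N_k$, and $g_2=g_1$ elsewhere. Then $g_2$ is quasiregular, it satisfies \eqref{g1}, and it is holomorphic off the closure of $\Omega(5\rho_*,\rho_1)$. Its only critical value on $N_k$ is $e_k$. So its critical values form a dense subset of $E$.

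No new asymptotic values appear. Indeed, at a point of $N_k$ where $g_2\ne g_1$ we have $g_2\in V_{l(k)}'$, while $g_2\in\partial V_{l(k)}$ on $\partial N_k$. If a path to infinity passes through such points for infinitely many $k$, then $g_2$ has no limit along it. Otherwise $g_2=g_1$ on a tail of the path.

\smallskip
\noindent{\bf Moving the band.} Let $\phi$ be the increasing, piecewise linear homeomorphism of $(0,\infty)$ that is the identity on $(0,\rho/2]$, maps $[\rho/2,\rho]$ linearly onto $[\rho/2,\rho_1]$, and is a translation on $[\rho,\infty)$. Define $H$ on each tract by the formula $x+iy\mapsto\phi(x)+iy$ in the coordinate $\tau_j$, and let $H$ be the identity off $\Omega$. This is a quasiconformal map of the plane. By \eqref{g1}, $g_2\circ H=F$ on $\Omega(\rho)$, and $|g_2\circ H|\le e^\rho$ elsewhere. The map $g_2\circ H$ is holomorphic off the closure of $\Omega(\rho/2,\rho)$, and its dilatation is bounded in terms of $E$ and $\rho$.

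Write $g_2\circ H=f\circ\varphi$, with $f$ entire and $\varphi$ quasiconformal. Then $S(f)=E$. The function $f$ is transcendental because it takes the value $2e^\rho$ infinitely often. This proves Theorem \ref{exist}. \qed

%----------------------------------------------------------
\section{Geometric restrictions for totally disconnected singular sets}\label{restrictions}

In this section we prove Theorem \ref{restrict}. Write $S=S(f)$, and choose $r<1$ with $S\subset D(0,r)$. The restriction of $f/r$ to $\{|f|>r\}$ is a model, and $W=W(\rho)$ for $\rho=\log(1/r)$. So the discussion at the end of Section \ref{tools} applies. We first show that $f$ is close to $S$ wherever all the partition arcs look small.

\begin{lemma}\label{near}
For every $\eps>0$ there is a $c(\eps)>0$ such that, if $z\in W$ and $\dist(f(z),S)\ge\eps$, then $\omega(z,J)\ge c(\eps)$ for some partition arc $J$.
\end{lemma}

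\begin{proof}
Let $r'=(1+r)/2$. If $|f(z)|\ge r'$, then $z$ lies in a component of $\{r<|f|<1\}$. A branch of $\log f$ maps this component conformally onto the strip $\{\log r<\re\zeta<0\}$. The partition arcs on its boundary become segments of length $2\pi$ on the imaginary axis, and $z$ goes to a point with real part at least $\log r'$. The nearest segment has harmonic measure in the strip bounded below in terms of $r$. The same bound holds in the larger domain $W$.

A compact, totally disconnected set does not separate a plane domain, so $\D\setminus S$ is connected. The set $\{w:|w|\le r',\ \dist(w,S)\ge\eps\}$ is a compact subset of it. Hence each point of this set can be joined to the circle $\{|w|=r'\}$ by a chain of disks whose doubles lie in $\D\setminus S$, with the number of disks bounded in terms of $\eps$ and $S$. Lift such a chain by $f$, starting at $z$. Apply Harnack's inequality to $\omega(\cdot,J)$ along it, where $J$ is the arc found above for the last point of the chain.
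\end{proof}

\begin{proof}[Proof of Theorem \ref{restrict}]
Suppose the conclusion fails for some $\delta$. Then there are points $z_k\in W$, partition arcs $J_k$ and arcs $A_k\subset\partial W$ with $\omega(z_k,J_k)\ge\delta$ and $\omega(z_k,A_k)\ge\delta$, such that every partition arc meeting $A_k$ has harmonic measure less than $1/k$ at $z_k$. Take conformal maps $\Psi_k:W\to\uhp$ as in Section \ref{tools}, with $\Psi_k(z_k)=i$. Put $\theta_k=f\circ\Psi_k^{-1}$, and identify boundary arcs with their images in $\R$.

An interval with harmonic measure at least $\delta$ at $i$ meets $[-C,C]$ in length at least $1/C$, where $C$ depends only on $\delta$. After passing to a subsequence, we may assume that all the $A_k$ contain a fixed bounded open interval $A$, and that $\theta_k\to\theta$ locally uniformly on $\uhp$.

Apply Koebe's theorems to the function \eqref{beta} that parametrizes $J_k$. They show that $|\theta_k|>r$ at all points of $\uhp$ within distance $c_1|J_k|$ of $J_k$, where $c_1>0$ depends only on $r$. Since $J_k$ meets $[-C,C]$ and $|J_k|\ge1/C$, there are such points in a fixed compact subset of $\uhp$. Hence
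\begin{equation}\label{large}
|\theta(\zeta_0)|\ge r\quad\text{for some }\zeta_0\in\uhp .
\end{equation}

Now fix $\zeta\in\uhp$. By Harnack's inequality, the harmonic measures at $\zeta$ of the partition arcs that meet $A$ tend to zero uniformly as $k\to\infty$. Every other partition arc has harmonic measure at most $\omega(\zeta,\R\setminus A,\uhp)$. So Lemma \ref{near} gives
$$
\dist(\theta(\zeta),S)\le\eps\qquad\text{whenever}\qquad\omega(\zeta,\R\setminus A,\uhp)<c(\eps).
$$
The regions $\{\zeta:\omega(\zeta,\R\setminus A,\uhp)<1/m\}$ are connected and decrease with $m$. The closures of their images under $\theta$ therefore decrease to a continuum contained in $S$. This continuum must be a single point $a$. Thus $\theta$ tends to $a$ at every point of $A$, and so $\theta\equiv a$ by the reflection principle. Since $|a|<r$, this contradicts \eqref{large}.
\end{proof}

%----------------------------------------------------------
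\section{A half-plane next to a quadrant}\label{last}

\begin{proof}[Proof of Theorem \ref{example}]
Suppose $f$ realizes the model and $S(f)$ is totally disconnected. After increasing $\rho$ we may assume that $S(f)\subset D(0,e^\rho)$, so that Theorem \ref{restrict} applies to $e^{-\rho}f$. The map $\varphi$ takes $W(\rho)$ onto $\{|f|<e^\rho\}$. It takes the arcs of $\partial W(\rho)$ cut out by $\tau^{-1}(\rho+2\pi i\Z)$ to the partition arcs of $e^{-\rho}f$.

By Mori's theorem \cite{Ahlfors}, a $K$-quasiconformal self-map of $\D$ that fixes $0$ is H\"older continuous, as is its inverse, with constants depending only on $K$. So $\varphi$ distorts the harmonic measures of boundary arcs in a bi-H\"older way, uniformly in the base point. The conclusion of Theorem \ref{restrict} therefore holds for $W(\rho)$ and its arcs.

The boundary of $W(\rho)$ consists of the line $\{y=1+\rho\}$ and the branch of the hyperbola $\{2xy=-\rho\}$ in the fourth quadrant. Near $z_k=k+i$, for large $k$, the domain is close to the strip $\{0<y<1+\rho\}$. The line is cut into arcs of length $2\pi$; let $J_k$ be one nearest to $z_k$. Let $A_k$ be the part of the hyperbola with $k\le x\le k+1$. The harmonic measures of $J_k$ and $A_k$ at $z_k$ are bounded below independently of $k$. However, $|\tau_2'(z)|=2|z|$, so the partition arcs that meet $A_k$ have diameter $O(1/k)$. They lie at distance at least $1$ from $z_k$, so by Beurling's estimate \cite{GM} their harmonic measures are $O(k^{-1/2})$. This is a contradiction.
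\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $E$ is not totally disconnected, it contains a non-degenerate continuum. Apply Theorem \ref{exist} to that continuum, with $\rho$ large, to see that $E$ is universal. If $E$ is totally disconnected, then the model of Theorem \ref{example} is not realized by any $f$ with $S(f)\subset E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dynamics}]
For (1), choose $R_0$ with $S(f)\cup E\subset D(0,R_0)$. Apply Theorem \ref{exist} to the set $E/R_0$ and the model given by $f/R_0$ on $\{|f|>R_0\}$. Let $g$ be $R_0$ times the resulting function. Then $S(g)=E$, and $f=g\circ\varphi$ wherever either side has modulus greater than $R_0e^\rho$.

For (2), let $f_0$ realize the model of Theorem \ref{example}. Quasiconformal maps are H\"older continuous at infinity, so $f_0$ has finite order. Suppose $\psi\circ f_0=g\circ\varphi$ near infinity. Write $\psi^{-1}\circ g=g_1\circ\varphi_1$, with $g_1$ entire and $\varphi_1$ quasiconformal. Then $g_1$ realizes the same model, and $S(g)=\psi(S(g_1))$. Now apply Theorem \ref{example}.
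\end{proof}

Two questions remain open here. First, Theorem \ref{exist} says nothing about the type of the singular values. Can $f$ always be chosen with no finite asymptotic values and with critical points of bounded degree, as Bishop arranges in \cite{B-S} when extra tracts are allowed? Second, Theorem \ref{restrict} gives a necessary condition for a model to be realized with a totally disconnected singular set, and we do not claim that it is sufficient. Which models are realized with such a singular set, and which with a countable one?

%----------------------------------------------------------
\end{document}
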